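\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\rms}[1]{\|#1\|_{\mathrm{rms}}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Minimax estimation of semi-discrete optimal transport maps: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation, from $n$ samples of each measure, of the optimal transport map from a continuous distribution $P$ on $\Rd$ to a finitely supported distribution $Q$. Pooladian, Divol and Niles-Weed proved that the entropic estimator attains the minimax rate $n^{-1/2}$, using stability bounds, strong convexity of the semi-dual problem, asymptotics of entropic potentials and localized empirical processes. We give a short proof that uses none of these tools. Sorting the dual weights bounds the error on the sample, and a two-point inequality extends the bound to the rest of the space. The only statistical estimate needed is the variance of a sample mean. The resulting bound is explicit, holds for every sample size and regularization parameter, and requires no convexity of the support and no lower bound on the density or on the masses of the atoms.
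\end{abstract}

\section{Introduction}

Optimal transport maps are a standard way of matching one probability distribution to another. If $P$ and $Q$ are probability measures on $\Rd$ with finite second moments and $P$ has a density, then by Brenier's theorem \cite{Bre91} the problem
\[
\min_{T\,:\,T_\sharp P=Q}\int \tfrac12\|x-T(x)\|^2\dd P(x)
\]
has a $P$-almost everywhere unique solution $T_0$. The statistical task is to recover $T_0$ from i.i.d.\ samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$.

The first finite-sample guarantees for this task assumed that $T_0$ is Lipschitz \cite{HR21,MBNW24,PNW21}. Pooladian, Divol and Niles-Weed \cite{PDNW23} treated the \emph{semi-discrete} setting, in which $Q$ has finitely many atoms and $T_0$ jumps across the boundaries of a polyhedral partition. Their main result, \cite[Theorem 3.1]{PDNW23}, is that the entropic estimator $\hat T_\eps$ of \cite{Seg18,PNW21} satisfies
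\begin{equation}\label{eq:rate}
\E\|\hat T_\eps-T_0\|_{L^2(P)}^2\lesssim n^{-1/2}\qquad\text{when }\eps\asymp n^{-1/2},
\end{equation}
provided that $P$ has a density bounded above and below on a compact convex set. They also show that no estimator has a better rate \cite[Proposition 4.1]{PDNW23}.

Their proof of \eqref{eq:rate} passes through the population entropic map $T_\eps$. The bias $T_\eps-T_0$ is controlled by the asymptotics of entropic potentials from \cite{ANS22}. The fluctuation $\hat T_\eps-T_\eps$ is controlled by a stability inequality that loses a factor $\eps^{-1}$, so the dual problem has to be analyzed at the fast rate $n^{-1}$. This is done with the strong convexity estimate of \cite{Del22}, the Pr\'ekopa--Leindler inequality, chaining and two peeling arguments. We avoid all of these steps by comparing $\hat T_\eps$ with $T_0$ directly, and by counting misplaced mass instead of estimating potentials.

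\subsubsection*{Main Contributions}
\begin{enumerate}
\item We prove \eqref{eq:rate} from two elementary inequalities (Propositions \ref{prop:sample} and \ref{prop:extension}). The complete argument is in Section \ref{sec:main}. From optimal transport theory it takes only the form of the maps $T_0$ and $\hat T_\eps$.
\item The argument gives an explicit bound of order $n^{-1/2}+\eps$ for all $n$ and $\eps$, as soon as the one-dimensional projections of $P$ have uniformly bounded densities (Theorem \ref{thm:main}).
\item As in the proof of \cite{PDNW23}, the constant involves the distances between the atoms. As a complement, we show by a separate short argument that this dependence can be removed under the assumptions of \cite{PDNW23} (Theorem \ref{thm:uniform}).
\end{enumerate}

\subsubsection*{Notation}
We set $[J]=\{1,\dots,J\}$ and $\mu(f)=\int f\dd\mu$. Lebesgue measure is $\vol$, and $B(0;R)$ is the centered Euclidean ball of radius $R$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants independent of $n$ and $\eps$. The empirical measures of the two samples are $P_n$ and $Q_n$. For a real random variable $Z$ we use the norm $\rms{Z}=(\E Z^2)^{1/2}$. A variable with values in $[0,1]$ has variance at most $1/4$, so every deterministic $f:\Rd\to[0,1]$ satisfies
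\begin{equation}\label{eq:variance}
\rms{P_n(f)-P(f)}\le \frac1{2\sqrt n},\qquad \rms{Q_n(f)-Q(f)}\le \frac1{2\sqrt n}.
\end{equation}

\section{Background on optimal transport}

Throughout, $P$ has a density and a finite second moment, and $Q=\sum_{j=1}^Jq_j\delta_{y_j}$ has distinct atoms of positive mass. We take $J\ge2$, since $\hat T_\eps=T_0$ when $J=1$. We write $Q_n=\sum_j\hat q_j\delta_{y_j}$, and we let $r_{\min}$ and $r_{\max}$ be the smallest and largest of the distances $\|y_i-y_j\|$, $i\ne j$.

\subsection{Semi-discrete optimal transport}

The optimal map has the following classical description \cite{Bre91,AHA98}. There are affine functions $a_j(x)=\langle x,y_j\rangle-\psi_0(y_j)$, $j\in[J]$, such that
\[
T_0=y_i\ \text{ on } L_i\defeq\{x\in\Rd: a_i(x)=\max\nolimits_j a_j(x)\},\qquad P(L_i)=q_i.
\]
We break ties by the smallest index, so that the \emph{Laguerre cells} $L_i$ partition $\Rd$. The \emph{slack} $\Delta_{ij}\defeq a_i-a_j$ is affine, has gradient $y_i-y_j$, and is nonnegative on $L_i$.

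\subsection{The entropic estimator}

For $\eps>0$, the entropic optimal plan is the coupling $\gamma$ of $P_n$ and $Q_n$ that minimizes
\[
\iint\tfrac12\|x-y\|^2\dd\gamma(x,y)+\eps\,\mathrm{KL}(\gamma\,\|\,P_n\otimes Q_n).
\]
Its density with respect to $P_n\otimes Q_n$ has the form $e^{(\langle x,y\rangle-\hat\varphi(x)-\hat\psi(y))/\eps}$ \cite[Chapter 4]{PC19}. The conditional probability of $y_j$ given $x$ is therefore
\begin{equation}\label{eq:softmax}
\pi_j(x)=\frac{w_je^{a_j(x)/\eps}}{\sum_{k=1}^Jw_ke^{a_k(x)/\eps}},
\end{equation}
where $w_j=\hat q_je^{(\psi_0(y_j)-\hat\psi(y_j))/\eps}$ if $y_j$ was observed, and $w_j=0$ otherwise. This formula makes sense for all $x\in\Rd$, and the estimator of \cite{PDNW23} is, by definition,
\[
\hat T_\eps(x)=\sum_{j=1}^J\pi_j(x)\,y_j.
\]
All we will use about the random weights $w_j\ge0$ is that the plan has second marginal $Q_n$:
\begin{equation}\label{eq:marginal}
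P_n(\pi_j)=\hat q_j\qquad\text{for all }j\in[J].
\end{equation}

\subsection{Related work}

The closest antecedent of our argument is due to Bansil and Kitagawa \cite[Section 2]{BK22}. They show that the exchange of mass between two unregularized Laguerre partitions is acyclic, and they sum mass balances along a topological order to bound the symmetric differences of the cells. Proposition \ref{prop:sample} adapts this idea to entropic plans, where the exchange is only approximately acyclic. The identity behind Proposition \ref{prop:extension} is the two-point case of the cyclical invariance of Bernton, Ghosal and Nutz \cite{BGN22}. Integration over level sets of the slack, as in \eqref{eq:slack} below, comes from \cite{ANS22} and is also used in \cite{PDNW23,SGK24}. Rigollet and Stromme \cite{RS22} avoided empirical process theory by measuring sampling errors only at deterministic functions, as we do. Their argument uses strong concavity and has constants exponential in $1/\eps$.

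Since \cite{PDNW23}, the bias of the semi-discrete entropic map has been studied further in \cite{DNWP24,SGK24}. For the unregularized problem, \cite{SGK23} proves limit theorems when $P$ is known, \cite{GGVW25} analyzes stochastic gradient estimators, and \cite{CPP26} treats the $\eps\to0$ limit of $\hat T_\eps$ through a dual error bound. For fixed $\eps$, \cite{GM26} extends the strong convexity and localization method of \cite{PDNW23} to subGaussian measures. We know of no earlier proof of \eqref{eq:rate} that avoids this method.

\section{Statistical performance of the entropic estimator}\label{sec:main}

The hypotheses of \cite{PDNW23} are the following.
\begin{itemize}
\item[\textbf{(A)}] The support $\Omega\subseteq B(0;R)$ of $P$ is compact and convex, and on $\Omega$ the density of $P$ lies between two positive constants $p_{\min}$ and $p_{\max}$.
\item[\textbf{(B)}] Every atom of $Q$ lies in $B(0;R)$ and has mass at least $q_{\min}>0$.
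\end{itemize}
In this section we need only one consequence of \textbf{(A)}.
\begin{itemize}
\item[\textbf{(A$'$)}] If $X\sim P$ and $v$ is any unit vector, then $\langle X,v\rangle$ has a density bounded by $\kappa$.
\end{itemize}
By Fubini's theorem, \textbf{(A)} implies \textbf{(A$'$)} with $\kappa=p_{\max}e^{\pi R^2}$. Indeed, a ball of radius $R$ in $\R^{d-1}$ has volume at most $\int e^{\pi(R^2-\|z\|^2)}\dd z=e^{\pi R^2}$. Under \textbf{(A$'$)}, the variable $\Delta_{ij}(X)$ has a density bounded by $\kappa/\|y_i-y_j\|$, so for $i\ne j$ and measurable $f\ge0$,
\begin{equation}\label{eq:slack}
\int_{L_i}f(\Delta_{ij})\dd P\le\frac{\kappa}{\|y_i-y_j\|}\int_0^\infty f(t)\dd t.
\end{equation}

Our main result contains \cite[Theorem 3.1]{PDNW23}.

\begin{theorem}\label{thm:main}
Let $P$ satisfy \textup{\textbf{(A$'$)}}. Then, for all $n\ge1$ and $\eps>0$,
\[
\E\|\hat T_\eps-T_0\|_{L^2(P)}^2\le 2J^6r_{\max}^2\Big(\frac1{\sqrt n}+\frac{\kappa\eps}{r_{\min}}\Big).
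\]
In particular, under \textup{\textbf{(A)}} and \textup{\textbf{(B)}}, we have $\E\|\hat T_\eps-T_0\|_{L^2(P)}^2\lesssim n^{-1/2}$ whenever $\eps\lesssim n^{-1/2}$.
\end{theorem}

\begin{remark}
The support of $P$ may be disconnected or unbounded. For instance, the standard Gaussian satisfies \textbf{(A$'$)} with $\kappa=(2\pi)^{-1/2}$ in every dimension. We have not optimized the power of $J$.
\end{remark}

The proof tracks the mass that a point sends to the wrong atoms,
\[
\ell(x)\defeq1-\pi_i(x)=\sum_{j\ne i}\pi_j(x)\qquad\text{for }x\in L_i.
\]
We first show that $\ell$ is small on average over the sample.

\begin{proposition}\label{prop:sample}
Under \textup{\textbf{(A$'$)}}, we have $\rms{P_n(\ell)}\le \frac32J^2n^{-1/2}+J^3\kappa\eps/r_{\min}$.
\end{proposition}

The idea is to rank the atoms by their weights $w_j$. Little mass can move down the ranking, because such a move is exponentially unlikely away from the cell boundaries. The marginal constraint nearly preserves the average rank, so little mass can move up either.

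\begin{proof}
Choose a permutation $\sigma$ of $[J]$ such that $w_j\le w_i$ whenever $\sigma(j)<\sigma(i)$. For $x\in L_i$ and $j\ne i$, we claim that
\[
\pi_j(x)\le\big(\sigma(j)-\sigma(i)\big)\pi_j(x)+Je^{-\Delta_{ij}(x)/\eps}.
\]
This is clear if $\sigma(j)>\sigma(i)$. Otherwise $w_j\le w_i$, so \eqref{eq:softmax} gives $\pi_j\le e^{-\Delta_{ij}/\eps}\pi_i\le e^{-\Delta_{ij}/\eps}$, and the claim follows from $1+\sigma(i)-\sigma(j)\le J$. Summing over $j\neq i$ and using $\sum_j\pi_j=1$, we get
\begin{equation}\label{eq:rank}
\ell\le\sum_{j=1}^J\sigma(j)\big(\pi_j-\mathbf 1_{L_j}\big)+Jg,\qquad\text{where } g\defeq\sum_{j\ne i}e^{-\Delta_{ij}/\eps}\ \text{ on }L_i.
\end{equation}
Integrating against $P_n$ and using \eqref{eq:marginal},
\[
P_n(\ell)\le J\sum_{j=1}^J|\hat q_j-P_n(L_j)|+JP_n(g).
\]
The right side no longer involves the weights. Since $\hat q_j$ and $P_n(L_j)$ both have mean $q_j$, \eqref{eq:variance} gives $\rms{\hat q_j-P_n(L_j)}\le n^{-1/2}$. The function $g$ is deterministic with values in $[0,J]$, so \eqref{eq:variance} and \eqref{eq:slack} give
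\[
\rms{P_n(g)}\le\frac{J}{2\sqrt n}+P(g)\le\frac{J}{2\sqrt n}+\frac{J^2\kappa\eps}{r_{\min}}.
\]
The triangle inequality finishes the proof.
\end{proof}

Next we pass from the sample to an arbitrary point. If $x\in L_i$ sends some mass to $y_j$, then every point of $L_i$ with smaller slack misplaces at least as much.

\begin{proposition}\label{prop:extension}
For $x\in L_i$ and $j\ne i$, let $A_{ij}(x)\defeq\{x'\in L_i:\Delta_{ij}(x')\le\Delta_{ij}(x)\}$. Then
\[
\pi_j(x)\,P_n(A_{ij}(x))\le P_n(\ell).
\]
\end{proposition}

\begin{proof}
Let $x'\in A_{ij}(x)$. By \eqref{eq:softmax},
\[
\pi_j(x)\pi_i(x')=e^{(\Delta_{ij}(x')-\Delta_{ij}(x))/\eps}\,\pi_i(x)\pi_j(x')\le\big(1-\pi_j(x)\big)\big(1-\pi_i(x')\big).
\]
Expanding the product gives $\pi_j(x)\le1-\pi_i(x')=\ell(x')$. Now integrate over $x'\in A_{ij}(x)$ against $P_n$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

Let $b\defeq J^3(n^{-1/2}+\kappa\eps/r_{\min})$. Fix $i\ne j$, and set $u(x)\defeq P(A_{ij}(x))$ for $x\in L_i$. By Proposition \ref{prop:extension} and the bound $\pi_j\le1$,
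\[
u(x)\,\pi_j(x)\le P_n(\ell)+\big|P(A_{ij}(x))-P_n(A_{ij}(x))\big|.
\]
For fixed $x$ the set $A_{ij}(x)$ is deterministic. Proposition \ref{prop:sample} and \eqref{eq:variance} therefore give $u(x)\rms{\pi_j(x)}\le b$, because $\frac32J^2+\frac12\le J^3$. Hence
\[
\E[\pi_j(x)^2]\le\min\{1,b^2/u(x)^2\}.
\]
Under the restriction of $P$ to $L_i$, the slack $\Delta_{ij}$ has a continuous distribution function $F$, and $u=F(\Delta_{ij})$. So $u$ pushes this restriction forward to Lebesgue measure on $[0,q_i]$, and
\[
\E\int_{L_i}\pi_j^2\dd P\le\int_0^\infty\min\{1,b^2/t^2\}\dd t=2b.
\]
Finally, on $L_i$ the Cauchy--Schwarz inequality gives
\[
\|\hat T_\eps-T_0\|^2=\Big\|\sum_{j\ne i}\pi_j\,(y_j-y_i)\Big\|^2\le Jr_{\max}^2\sum_{j\ne i}\pi_j^2.
\]
There are fewer than $J^2$ pairs $(i,j)$ with $i\neq j$, so $\E\|\hat T_\eps-T_0\|^2_{L^2(P)}\le2J^3r_{\max}^2b$. \qed

\begin{remark}[The population entropic map]
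The entropic map $T_\eps$ from $P$ to $Q$ is also built from probabilities of the form \eqref{eq:softmax}, now with $P(\pi_j)=q_j$. For these, integrating \eqref{eq:rank} against $P$ gives $P(\ell)\le JP(g)$. Thus, for every $\eps>0$,
\[
\|T_\eps-T_0\|_{L^2(P)}^2\le r_{\max}^2P(\ell)\le J^3r_{\max}^2\kappa\eps/r_{\min},
\]
which recovers \cite[Theorem 3.4]{PDNW23}. Their other intermediate result, the bound of order $\eps^{-1}n^{-1}$ on $\E\|\hat T_\eps-T_\eps\|^2_{L^2(P)}$ \cite[Theorem 3.7]{PDNW23}, is neither used nor reproved here.
\end{remark}

\section{Uniformity in the positions of the atoms}\label{sec:uniform}

The proof of \eqref{eq:rate} is now complete, and this section concerns only its constant. The distances $\|y_i-y_j\|$ enter both Theorem \ref{thm:main} and the bias estimate of \cite[Appendix B]{PDNW23}, but they are not among the parameters listed in \cite[Remark 3.2]{PDNW23}. The next result shows that the listed parameters suffice. In this section and in Appendix \ref{app:gain}, we assume \textbf{(A)} and \textbf{(B)}, we take $\kappa=p_{\max}e^{\pi R^2}$, and all constants depend only on $J$, $p_{\min}$, $p_{\max}$, $q_{\min}$ and $R$.

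\begin{theorem}\label{thm:uniform}
There is a constant $C=C(J,p_{\min},p_{\max},q_{\min},R)$ such that, for all $n\ge1$ and $\eps>0$,
\[
\E\|\hat T_\eps-T_0\|_{L^2(P)}^2\le C(n^{-1/2}+\eps).
\]
\end{theorem}

The proof does not use Propositions \ref{prop:sample} and \ref{prop:extension}, but it again sorts the weights. A large gap between consecutive weights is unlikely, because the atoms above the gap would receive too much mass. To quantify this, for a nonempty proper subset $S\subset[J]$ and $s>0$, define the deterministic function
\[
h_{S,s}\defeq\frac{\sum_{j\in S}e^{(a_j+s)/\eps}}{\sum_{j\in S}e^{(a_j+s)/\eps}+\sum_{j\notin S}e^{a_j/\eps}}.
\]
The following lemma is proved in Appendix \ref{app:gain}.

\begin{lemma}\label{lem:gain}
There are constants $c_0>0$ and $C_0\ge1$ such that $P(h_{S,s})\ge\sum_{j\in S}q_j+c_0s$ whenever $C_0\eps\le s\le1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
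Let $Z=\|\hat T_\eps-T_0\|_{L^2(P)}^2$, and suppose that $C_0\eps\le s\le1$. Let $E_S$ be the event that $\min_{j\in S}w_j>e^{s/\eps}\max_{j\notin S}w_j$. On $E_S$ we have $\sum_{j\in S}\pi_j\ge h_{S,s}$ everywhere, so \eqref{eq:marginal} and Lemma \ref{lem:gain} give
\[
\sum_{j\in S}(\hat q_j-q_j)+P(h_{S,s})-P_n(h_{S,s})\ge c_0s.
\]
By \eqref{eq:variance} and Chebyshev's inequality, $\PP(E_S)\le1/(c_0^2ns^2)$.

Suppose that no $E_S$ occurs. Then consecutive weights in sorted order differ by a factor of at most $e^{s/\eps}$, so $w_j\le e^{Js/\eps}w_i$ for all $i,j$. Hence $\pi_j\le\min\{1,e^{(Js-\Delta_{ij})/\eps}\}$. By Jensen's inequality and \eqref{eq:slack},
\[
Z\le\sum_{i\ne j}\|y_i-y_j\|^2\int_{L_i}\pi_j\dd P\le\sum_{i\ne j}\kappa\|y_i-y_j\|(Js+\eps)\le C_1s,
\]
where $C_1=\max\{2R\kappa J^2(J+1),4R^2\}$.

Since $Z\le4R^2\le C_1$ always, we obtain $\PP(Z>C_1s)\le2^J/(c_0^2ns^2)$ for every $s\ge C_0\eps$, including $s>1$. Integrating this tail from $s_0=C_0\eps+n^{-1/2}$ gives
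\[
\E Z\le C_1\Big(s_0+\frac{2^J}{c_0^2ns_0}\Big)\le C(n^{-1/2}+\eps).\qedhere
\]
\end{proof}

\section{Conclusion}

The $n^{-1/2}$ rate of the semi-discrete entropic estimator follows from the form \eqref{eq:softmax} of its conditional probabilities and from the marginal constraint \eqref{eq:marginal}. It does not require the dual potentials to converge, and it holds for sources with disconnected support, for which $\psi_0$ need not be unique up to constants. Our bounds are crude in the number of atoms, and we leave open the sharp dependence of the risk on $J$.

\appendix

\section{Mass gained by raising a group of weights}\label{app:gain}

We use the Brunn--Minkowski inequality in its multiplicative form \cite{Gar02}: for nonempty compact convex sets $K,K'\subset\Rd$ and $\lambda\in[0,1]$,
\[
\vol\big((1-\lambda)K+\lambda K'\big)\ge\vol(K)^{1-\lambda}\vol(K')^\lambda.
\]
It was applied to Laguerre cells in \cite{MDC20}, and \cite{Del22,PDNW23} use its functional form for a similar purpose.

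\begin{proof}[Proof of Lemma \ref{lem:gain}]
Write $h=h_{S,s}$ and $L_S=\bigcup_{i\in S}L_i$, so that
\begin{equation}\label{eq:gainloss}
P(h)-\sum_{j\in S}q_j=\int_{\Rd\setminus L_S}h\dd P-\int_{L_S}(1-h)\dd P.
\end{equation}
Let $r=\|y_{i_0}-y_{j_0}\|$ be the smallest distance with $i_0\in S$ and $j_0\notin S$. Set
\[
\tau=2Rr,\qquad\lambda=\min\{1,s/\tau\},\qquad\beta=\frac{p_{\min}q_{\min}}{Jp_{\max}},\qquad c=\beta\log(1+\beta),
\]
and take $C_0=\max\{1,2R\kappa,\log(2J^2/c)\}$. We show that the first integral in \eqref{eq:gainloss} is at least $c\lambda$ and that the second is at most $c\lambda/2$. Since $\tau\le4R^2$ and $s\le1$, this proves the lemma with $c_0=c/(2\max\{1,4R^2\})$.

\emph{The first integral.} For $i\in S$ and $t\ge0$, consider the compact convex sets
\[
K_i(t)=\{x\in\Omega:\ \Delta_{ik}(x)\ge0\text{ for }k\in S,\ \ \Delta_{ik}(x)\ge-t\text{ for }k\notin S\}.
\]
They increase with $t$, and $K_i(0)$ agrees with $L_i\cap\Omega$ up to a null set. In particular,
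\[
q_{\min}/p_{\max}\le\vol K_i(0)\le1/p_{\min}.
\]
The function $\Delta_{i_0j_0}$ is $r$-Lipschitz and nonnegative at some point of $\Omega$, so it is at least $-\tau$ on $\Omega$. Each $x\in L_{j_0}\cap\Omega$ therefore lies in $K_i(\tau)$, where $i$ maximizes $a_i(x)$ over $S$. Since $\vol(L_{j_0}\cap\Omega)\ge q_{\min}/p_{\max}$, some $i\in S$ satisfies
\[
\vol K_i(\tau)\ge\vol K_i(0)+\frac{q_{\min}}{Jp_{\max}}\ge(1+\beta)\vol K_i(0).
\]
As $\Omega$ is convex and the constraints are affine, $K_i(s)\supseteq(1-\lambda)K_i(0)+\lambda K_i(\tau)$. The Brunn--Minkowski inequality then gives
\[
\vol K_i(s)\ge(1+\beta)^\lambda\vol K_i(0)\ge\big(1+\lambda\log(1+\beta)\big)\vol K_i(0).
\]
The set $K_i(s)\setminus K_i(0)$ is disjoint from $L_S$. On it we have $h\ge1/J$, because $e^{(a_i+s)/\eps}$ is the largest of the $J$ terms in the denominator of $h$. Hence
\[
\int_{\Rd\setminus L_S}h\dd P\ge\frac{p_{\min}}J\,\lambda\log(1+\beta)\vol K_i(0)\ge c\lambda.
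\]

\emph{The second integral.} On $L_i$ with $i\in S$, we have $1-h\le e^{-s/\eps}\sum_{j\notin S}e^{-\Delta_{ij}/\eps}$. For $j\notin S$, the bounds \eqref{eq:slack} and $s\ge2R\kappa\eps$ give $\int_{L_i}e^{-\Delta_{ij}/\eps}\dd P\le\min\{1,\kappa\eps/r\}\le\lambda$. Therefore
\[
\int_{L_S}(1-h)\dd P\le J^2e^{-C_0}\lambda\le c\lambda/2.\qedhere
\]
\end{proof}

\end{document}
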